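\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\ri{{\rm i}}
\newcommand\re{{\rm e}}
\newcommand\ovD{{\overline{\mathbb D}}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\intt}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Feinberg-Zee Random Hopping Matrix]{On Interior Points of the Spectrum of the Feinberg-Zee Random Hopping Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B80; Secondary 47A10, 47B36}
\keywords{random operator, Jacobi operator, non-selfadjoint operator, transfer matrix}

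\begin{abstract}
This paper concerns the periodic part $\Sigma_\pi$ of the spectrum of the Feinberg-Zee random hopping matrix, that is, the closure of the union of the spectra of all periodic tridiagonal matrices with zero diagonal and off-diagonal entries $\pm1$. Chandler-Wilde and Hagger (arXiv:1509.00791) proved that the interior of $\Sigma_\pi$ is dense in $\Sigma_\pi$. We give a short proof, which needs only the Floquet description of periodic spectra and one identity for $2\times2$ matrices. The proof also shows that every periodic spectrum lies, apart from finitely many points, in the interior of $\Sigma_\pi$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Each sequence $c\in\Omega:=\{\pm1\}^\Z$ determines a bounded operator $A_c$ on $\ell^2(\Z)$ by
\[
(A_c\phi)_m=c_m\phi_{m-1}+\phi_{m+1},\quad m\in\Z.
\]
If the $c_m$ are independent and identically distributed, taking both signs with positive probability, then $A_c$ is the \emph{random hopping matrix} of Feinberg and Zee \cite{FZ}. Almost surely its spectrum is the set $\Sigma:=\bigcup_{b\in\Omega}\spec A_b$ (see \cite{CCL2}). The periodic sequences contribute the subsets
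\[
\pi_\infty:=\bigcup_{c\in\Omega\text{ periodic}}\spec A_c
\quad\text{and}\quad
\Sigma_\pi:=\overline{\pi_\infty},
\]
the second of which is known as the \emph{periodic part} of $\Sigma$.

Chandler-Wilde, Chonchaiya and Lindner \cite{CCL} conjectured that $\Sigma=\Sigma_\pi$, and also that $\Sigma$ has dense interior. The main theorem of Chandler-Wilde and Hagger \cite[Theorem 4.6]{CWH} is the second statement for the periodic part:
\begin{equation}\label{eq:main}
\Sigma_\pi=\overline{\intt(\Sigma_\pi)}.
\end{equation}

Their proof, the only one we know of, starts from three earlier theorems. The first says that $\Sigma_\pi$ contains the open unit disk $\D$ \cite{CWD}. The second provides an infinite family $\cS$ of polynomials $p$ with $p^{-1}(\Sigma_\pi)\subset\Sigma_\pi$ \cite{Hsym}. The third says that the eigenvalues of the corresponding finite matrices are dense in $\Sigma_\pi$ \cite{Hdense}. To these \cite{CWH} adds a description of $\cS$ by palindromes, an embedding of the finite spectra in the periodic spectra attached to $\cS$, and interlacing estimates for a family of Chebyshev-type polynomials.

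Our purpose is to prove \eqref{eq:main} without any of these six ingredients. In Section \ref{sec:pre} we choose transfer matrices whose products form a set closed under transposition. In Section \ref{sec:lower} we attach a polynomial $r_M$ to each product $M$. The square of such a polynomial is another one, and this yields $r_M^{-1}(\D)\subset\Sigma_\pi$. In Section \ref{sec:interior} we observe that these open sets cover every periodic spectrum, up to finitely many points, because an elliptic matrix has powers close to the identity. This gives \eqref{eq:main}.

\section{Preliminaries and previous work}\label{sec:pre}

\subsection*{Preimages under polynomials}
A non-constant polynomial $p$ is an open map. So if $p(\lambda)\in\overline S$, the image of each neighbourhood of $\lambda$ meets $S$. In other words,
\begin{equation}\label{eq:open}
p^{-1}(\overline S)\subset\overline{p^{-1}(S)},\quad\text{for all }S\subset\C.
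\end{equation}

\subsection*{Transfer matrices and periodic spectra}
For $s=\pm1$ put
\[
T_s:=\begin{pmatrix}\lambda&-s\\ s&0\end{pmatrix}=\lambda E+sJ,
\quad\text{where}\quad
E:=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $\cM$ be the set of all finite products of $T_1$ and $T_{-1}$, including the empty product $I$. Its elements are matrices of polynomials in $\lambda$, with determinant $1$. Since $T_s^T=T_{-s}$, \emph{the set $\cM$ is closed under transposition}. A product $M$ of $n\geq1$ factors has leading term $\lambda^nE$, so that $M_{11}$ and $\tr M$ are monic of degree $n$.

We use the standard Floquet criterion (e.g., \cite[Theorem 4.4.9]{Davies}): if $c$ has period $n$, then $\lambda\in\spec A_c$ iff $A_c\phi=\lambda\phi$ has a non-zero solution $\phi:\Z\to\C$ with $\phi_{m+n}=z\phi_m$ for all $m$, for some $z$ with $|z|=1$. In terms of $\cM$ it reads as follows.

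\begin{lem}\label{lem:per}
The spectra of the periodic operators $A_c$ are exactly the sets
\[
\{\lambda\in\C:\tr M(\lambda)\in[-2,2]\},\quad M\in\cM\setminus\{I\}.
\]
\end{lem}

\begin{proof}
Let $s\in\Omega$ have period $n$, and put $c_m:=s_ms_{m-1}$ and $M:=T_{s_n}\cdots T_{s_1}$. Every $M\in\cM\setminus\{I\}$ arises in this way. So does every periodic $c$: define $s$ by $s_0=1$ and $s_m=c_ms_{m-1}$, and note that twice a period of $c$ is a period of $s$.

With $u_m:=(\phi_{m+1},s_m\phi_m)^T$, the equation $A_c\phi=\lambda\phi$ becomes $u_m=T_{s_m}u_{m-1}$, $m\in\Z$. Thus solutions are parametrised by $u_0\in\C^2$, and shifting a solution by $n$ replaces $u_0$ by $M(\lambda)u_0$. By the Floquet criterion, $\lambda\in\spec A_c$ iff $M(\lambda)$ has an eigenvalue of modulus one. As $\det M=1$, this holds iff $\tr M(\lambda)\in[-2,2]$.
\end{proof}

\subsection*{Previous work}
The ideas below have several precedents, although we assume no result from them. Filling the disk with rays, by taking repeated square roots, is the method of Chandler-Wilde and Davies \cite{CWD}. Polynomial preimages of the disk were first placed in $\Sigma_\pi$ by Hagger \cite{Hsym}. Joining a block of signs to its mirror image is a device of \cite[Theorem 4.1]{CCL2} and \cite{CWH}. Our passage from a periodic operator to a long finite block is a variant of the argument with roots of unity in \cite{Hdense}.

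Formula \eqref{eq:fold} below is a form of the folding lemma for continued fractions (see \cite{PS}, and \cite{Blattner} for a recent use with tridiagonal matrices). It is also the squaring step in the Shimizu--Leutbecher inequality for discrete groups \cite{Shimizu,Leutbecher}, since $M^TT_1M=JM^{-1}PM$ with $P:=J^{-1}T_1$ parabolic. In that setting Martin \cite[Theorem 11]{Martin} uses words close to the identity much as we do in Section \ref{sec:interior}. What makes these ideas apply here is that transposition, unlike inversion, preserves $\cM$.

\section{Lower bounds on $\Sigma_\pi$}\label{sec:lower}

For $M\in\cM$ define the non-constant polynomial
\[
r_M(\lambda):=\lambda M_{11}(\lambda).
\]
The next lemma is the one computation in the proof.

\begin{lem}\label{lem:fold}
If $M\in\cM$, then $\widehat M:=M^TT_1M\in\cM$, and
\[
r_{\widehat M}(\lambda)=r_M(\lambda)^2,\qquad
\tr(T_1\widehat M)(\lambda)=r_M(\lambda)^2-2.
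\]
\end{lem}

\begin{proof}
We have $\widehat M\in\cM$ because $M^T\in\cM$. Let $(a,b)$ be the first row of $M$, so that $r_M=\lambda a$. Since $M^TJM=(\det M)J=J$,
\begin{equation}\label{eq:fold}
\widehat M=\lambda M^TEM+J=
\begin{pmatrix}\lambda a^2&\lambda ab-1\\ \lambda ab+1&\lambda b^2\end{pmatrix}.
\end{equation}
Hence $r_{\widehat M}=\lambda^2a^2$ and $\tr(T_1\widehat M)=\lambda\widehat M_{11}-\widehat M_{21}+\widehat M_{12}=\lambda^2a^2-2$.
\end{proof}

\begin{prop}\label{prop:disk}
$r_M^{-1}(\ovD)\subset\Sigma_\pi$ for every $M\in\cM$.
\end{prop}

\begin{proof}
Let $S$ be the set of those $z\in\D$ for which $z^{2^j}$ is real for some $j\in\N$. It contains the radii of $\D$ whose angles are dyadic rational multiples of $\pi$, so $\overline S=\ovD$.

Suppose that $r_M(\lambda)\in S$. Applying Lemma \ref{lem:fold} repeatedly, we find $N\in\cM$ with $r_N(\lambda)=r_M(\lambda)^{2^j}\in(-1,1)$. Then $\tr(T_1\widehat N)(\lambda)=r_N(\lambda)^2-2\in[-2,2]$, so $\lambda\in\pi_\infty$ by Lemma \ref{lem:per}. Thus $r_M^{-1}(S)\subset\pi_\infty$, and \eqref{eq:open} completes the proof.
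\end{proof}

In particular, we have an open subset of $\Sigma_\pi$, namely
\begin{equation}\label{eq:O}
\cO:=\bigcup_{M\in\cM}r_M^{-1}(\D)\subset\intt(\Sigma_\pi).
\end{equation}

\section{Interior points of $\Sigma_\pi$}\label{sec:interior}

It remains to see that $\cO$ is dense in $\Sigma_\pi$.

\begin{lem}\label{lem:ell}
If $M\in\cM\setminus\{I\}$ and $\tr M(\lambda)\in(-2,2)$, then $\lambda\in\cO$.
\end{lem}

\begin{proof}
The matrix $M(\lambda)$ has distinct eigenvalues $\re^{\pm\ri\theta}$, with $0<\theta<\pi$, and so is diagonalisable. The numbers $\re^{\ri j\theta}$, $j\geq1$, come arbitrarily close to $1$, so the powers $M(\lambda)^j$ come arbitrarily close to $I$. Choose $j\geq1$ with $|\lambda\,(M^j)_{21}(\lambda)|<1$, and split off the first factor: $M^j=T_sN$, with $N\in\cM$. The second row of $T_s$ is $(s,0)$, so $(M^j)_{21}=sN_{11}$. Therefore $|r_N(\lambda)|<1$.
\end{proof}

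We can now prove \eqref{eq:main}.

\begin{thm}\label{thm:main}
$\Sigma_\pi=\overline{\cO}=\overline{\intt(\Sigma_\pi)}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:ell} and \eqref{eq:open}, $(\tr M)^{-1}([-2,2])\subset\overline{\cO}$ for each $M\in\cM\setminus\{I\}$. So $\pi_\infty\subset\overline{\cO}$ by Lemma \ref{lem:per}. Taking closures and using \eqref{eq:O} gives
$\Sigma_\pi\subset\overline{\cO}\subset\overline{\intt(\Sigma_\pi)}\subset\Sigma_\pi$.
\end{proof}

Several steps of the earlier proof now appear as by-products. Let $\sigma_\infty$ be the set of all eigenvalues of finite square matrices with ones on the first superdiagonal, entries $\pm1$ on the first subdiagonal, and zeros elsewhere.

\begin{cor}\label{cor:by}
The following statements hold.
\begin{enumerate}
\item[(i)] If $c\in\Omega$ is periodic, then $\spec A_c\setminus\intt(\Sigma_\pi)$ is finite.
\item[(ii)] $\D\cup(-2,2)\cup\ri(-2,2)\subset\intt(\Sigma_\pi)$.
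\item[(iii)] $\sigma_\infty\subset\intt(\Sigma_\pi)$ and $\overline{\sigma_\infty}=\Sigma_\pi$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Lemmas \ref{lem:per} and \ref{lem:ell} and \eqref{eq:O}, the exceptional points solve $\tr M(\lambda)=\pm2$, where $M$ is the product associated with $c$.

(ii) Use \eqref{eq:O} with $r_I(\lambda)=\lambda$, and Lemma \ref{lem:ell} with $\tr T_1=\lambda$ and $\tr(T_{-1}T_1)=\lambda^2+2$.

(iii) Let $d_0:=1$ and $d_m:=(T_{s_m}\cdots T_{s_1})_{11}$. Then $d_1=\lambda$ and $d_m=\lambda d_{m-1}-s_ms_{m-1}d_{m-2}$ for $m\geq2$. So $d_n$ is the characteristic polynomial of the $n\times n$ matrix with subdiagonal $(s_2s_1,\dots,s_ns_{n-1})$. Hence $\sigma_\infty$ consists of the zeros of the polynomials $N_{11}$, $N\in\cM$, and these lie in $\cO$. If $\theta/\pi$ is rational in the proof of Lemma \ref{lem:ell}, we can arrange that $M(\lambda)^j=I$, and then $N_{11}(\lambda)=0$. By \eqref{eq:open}, such points $\lambda$ are dense in each periodic spectrum.
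\end{proof}

Part (i) was shown in \cite[Lemma 4.5]{CWH} for the special periods attached to $\cS$. In (ii) the disk is due to \cite{CWD} and the two segments to \cite[Corollary 4.4]{CWH}. The density statement in (iii) is the theorem of \cite{Hdense}.

\section{Open problems}\label{sec:open}

We close with two questions that our argument does not settle.
\begin{enumerate}
\item Is $\Sigma=\Sigma_\pi$, as conjectured in \cite{CCL}? By Theorem \ref{thm:main} this is equivalent to $\Sigma\subset\overline{\cO}$, and it would give \eqref{eq:main} for $\Sigma$ itself.
\item Is $\cO$ the whole of $\intt(\Sigma_\pi)$?
\end{enumerate}

\end{document}
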